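\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\Ex}{\mathcal E}
\newcommand{\gs}{\gamma_\star}

\title{Regret-Optimal Filtering and Control\\ with an Unknown Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A regret-optimal filter keeps its squared error as close as possible to that of a clairvoyant estimator, whatever the disturbance. Its known construction requires the exact model. We determine the optimal regret when the model is only known to lie in a compact family of state-space systems, the benchmark knows the true model, and all causal policies, including nonlinear and adaptive ones, are allowed. A level $\gamma$ is attained if the regret on every time window is at most $\gamma^2$ times the disturbance energy, plus a transient that does not grow with the window. The solution also covers output-feedback control and the $\mathcal H_\infty$ criterion. The optimal level is the threshold above which, for every reference model and every prior on the family, either a sinusoidal probe pays for itself or a single Nehari problem is solvable. For filtering, this gives a variational formula for the optimal regret and an explicit filter whose learning cost is logarithmic in the number of models. The best linear time-invariant filter can be worse by an arbitrarily large factor, already for second-order models. In $\mathcal H_\infty$ filtering, the hardest pair of models determines the squared optimal level within a sharp factor of two.
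\end{abstract}

\section{Introduction}
A filter estimates a hidden signal from the past and present of a related observation. The Kalman filter does so optimally for one noise distribution, and the $\mathcal H_\infty$ filter for the worst noise sequence \cite{HSK}. Sabag and Hassibi \cite{SH} proposed to minimize instead the largest excess error over a non-causal estimator. They reduced this regret problem to a Nehari problem and solved it over linear filters. Parallel results hold for control \cite{SGLH,GH}. These designs need no knowledge of the disturbance, but they need the system matrices exactly. This paper asks how well one can compete with the clairvoyant when the model is unknown as well.

Two lines of work address model uncertainty. Robust design seeks one linear filter or controller for the whole family, usually through sufficient conditions \cite{XSF,GOB,LS}. Adaptive design lets the policy learn. Switching controllers can optimize asymptotic performance by discarding candidates that are seen to perform badly \cite{PS}. Minimax adaptive control and estimation provide gain bounds for finite families \cite{Ran,KR,KR2}, and exact values are known for special structures, such as a scalar plant \cite{Ho}. Under stochastic noise there are regret rates for learning filters and controllers \cite{Ye,Liu}. To our knowledge, the optimal worst-case level has not been determined for a general family, even in filtering.

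There are two obstacles. The estimation error is never observed, so a filter cannot see which candidate is doing well. Moreover, the disturbance can make one model imitate another indefinitely, so the model cannot be identified first and used afterwards. In control, the input can make this imitation expensive, but only at a cost of its own. This is the dual effect of Feldbaum \cite{Fel}.

Our main result, Theorem~\ref{th:main}, gives the exact optimal level for every compact family of linear plants that satisfies the standard assumptions of $\mathcal H_\infty$ theory. Each model assigns to the observed data a quadratic form, namely the largest regret consistent with them. The policy has to control all these forms at once. We show that it suffices to control each average of them separately. For one average there are only two options, to probe with a sinusoid or to solve a Nehari problem. For filtering with a single stable model, the test becomes that of \cite{SH}. For filtering with a family, it yields the formula in Theorem~\ref{th:formula} and the filter in Theorem~\ref{th:filter}.

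The construction applies Blackwell's approachability principle \cite{Bla,CL} to these forms, and places it inside a cyclic search of the kind used for adaptive stabilization \cite{FB}. The converse repeats a worst-case input of a Hankel operator with random signs.

Our criterion allows a transient proportional to the squared peak of the disturbance. Window bounds with an additive transient are customary in robust adaptive control \cite{IS}. For time-invariant linear policies the allowance changes nothing. For nonlinear policies it pays for learning, and we do not solve the stricter problem in which it is forbidden, which is the one studied in \cite{Ran,KR2}.

Section~\ref{sec:setting} formulates the problem, Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} works out two examples. The main theorem is proved in Section~\ref{sec:proof} and the filtering results in Section~\ref{sec:prooffilter}. The appendix contains the technical proofs.

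\section{The Setting and Problem Formulation}\label{sec:setting}
\subsection{Notation}
Signals are real vector sequences on $\mathbb Z$, and those defined for $t\ge0$ are extended by zero. We write $|\cdot|$ for Euclidean and spectral norms, and $\|\cdot\|,\|\cdot\|_1,\|\cdot\|_\infty$ for the $\ell_2,\ell_1,\ell_\infty$ norms. The projections onto $t\ge0$ and $t<0$ are $P_+$ and $P_-$, and $\ell_2^+=P_+\ell_2$. For a finite interval $\I$, the sequence $a_\I$ equals $a$ on $\I$ and is zero elsewhere.

A convolution operator $A$ is identified with its transfer matrix $\sum_lA_lz^{-l}$ on $|z|=1$, and matrix inequalities are meant at every such $z$. Its operator norm is $\|A\|$, and $A[a]=\langle a,Aa\rangle$. Let $\W$ be the algebra of such operators with
\[
\|A\|_\W=\sum_l(1+|l|)\,|A_l|<\infty .
\]
It contains the rational matrices without poles on the circle. If $A\in\W$ is invertible on the circle, then $A^{-1}\in\W$, and inversion is continuous. If $A\succ0$, it has canonical factorizations $A=\nabla^*\nabla=\Delta\Delta^*$, whose factors and their inverses are causal and lie in $\W$ \cite{CG}.

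We use three elementary estimates. In the last one, $\I$ and $\I'$ are adjacent intervals.
\begin{align}
\|(Aa)_\I-Aa_\I\|_1&\le2\|A\|_\W\|a\|_\infty,\label{eq:b1}\\
|A[a]-A[b]|&\le\|A\|_\W(\|a\|_\infty+\|b\|_\infty)\|a-b\|_1,\label{eq:b2}\\
|A[a_{\I\cup\I'}]-A[a_\I]-A[a_{\I'}]|&\le\|A\|_\W\|a_{\I\cup\I'}\|_\infty^2 .\label{eq:b3}
\end{align}
The second is H\"older's inequality. The other two hold because at most $|l|$ pairs of times at lag $l$ straddle a given endpoint. The letters $c,c'$ denote positive constants that may change from line to line. They never depend on the true model, the signals or the interval.

\subsection{The setting and problem formulation}
Let $\Theta$ be a compact metric space, for instance a finite set. Model $\theta\in\Theta$ is
\begin{align}\label{eq:model}
x_{t+1}&=F_\theta x_t+G_\theta d_t+B_\theta u_t,\nonumber\\
y_t&=H_\theta x_t+D_\theta d_t,\\
e_t&=L_\theta x_t+E_\theta d_t+J_\theta u_t,\qquad t\ge0,\nonumber
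\end{align}
with matrices continuous in $\theta$. Here $d$ is the disturbance, $y$ the observation, $u$ the decision, and $e$ the unobserved error. We assume that $(F_\theta,B_\theta)$ is stabilizable, that $(F_\theta,H_\theta)$ is detectable, and that for $|z|=1$
\begin{equation}\label{eq:rank}
\begin{pmatrix}F_\theta-zI&G_\theta\\H_\theta&D_\theta\end{pmatrix}\text{ has full row rank},\qquad
\begin{pmatrix}F_\theta-zI&B_\theta\\L_\theta&J_\theta\end{pmatrix}\text{ has full column rank}.
\end{equation}
The benchmark has error $T_\theta d$, where $\theta\mapsto T_\theta\in\W$ is continuous and $T_\theta$ need not be causal. The choice $T_\theta=0$ gives the $\mathcal H_\infty$ criterion.

A \emph{policy} is any sequence of functions $u_t=\pi_t(y_0,\dots,y_t)$. Strictly causal policies are covered by delaying $y$ inside the state. Put
\[
\xi=(u,y),\qquad \rho=|x_0|+\|d\|_\infty,\qquad
\Ex_\theta(\I)=\sum_{t\in\I}\big(|e_t|^2-|(T_\theta d)_t|^2-\gamma^2|d_t|^2\big).
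\]

\begin{problem}[Regret with an unknown model]\label{pro:main}
Call $\gamma\ge0$ attainable if there are a policy and a constant $\beta$ such that, for every $\theta$, every $x_0$, every bounded $d$ and every finite interval $\I\subset[0,\infty)$,
\begin{equation}\label{eq:crit}
\|\xi\|_\infty\le\beta\rho\qquad\text{and}\qquad\Ex_\theta(\I)\le\beta\rho^2 .
\end{equation}
Find the infimum $\gs=\gs(\Theta)$ of the attainable levels.
\end{problem}

Suppose that a time-invariant linear policy stabilizes every model, with closed-loop maps $T_{K,\theta}:d\mapsto e$. By \eqref{eq:b1}--\eqref{eq:b2} and by testing on sinusoids, it satisfies \eqref{eq:crit} for some $\beta$ if and only if
\[
T_{K,\theta}^*T_{K,\theta}-T_\theta^*T_\theta\preceq\gamma^2I\quad\text{for all }\theta .
\]
For one model, this is the inequality solved in \cite{SH}.

\subsection{Observers and the regret form}\label{sub:form}
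We drop the index $\theta$ when one model is considered. Choose gains $K_P,K_C$, continuous in $\theta$, for which $F_P=F-K_PH$ and $F-BK_C$ are stable. The Kalman and LQR gains with identity weights are one such choice. The observer and its residual are
\[
\hat x_{t+1}=F\hat x_t+Bu_t+K_Pr_t,\qquad r_t=y_t-H\hat x_t,\qquad\hat x_0=0 .
\]
Write $r=R\xi$ and $L\hat x+Ju=Z\xi$. The operators $R$ and $Z$ are causal and stable. If the model is the true one, then for $t\ge0$
\begin{equation}\label{eq:obs}
(R\xi)_t=(Cd)_t+HF_P^tx_0,\qquad e_t=(Z\xi+Ad)_t+LF_P^tx_0,
\end{equation}
where
\[
\begin{pmatrix}C\\A\end{pmatrix}=\begin{pmatrix}H\\L\end{pmatrix}(zI-F_P)^{-1}(G-K_PD)+\begin{pmatrix}D\\E\end{pmatrix}.
\]
By \eqref{eq:rank}, $C$ has the right inverse $C^\dagger=C^*(CC^*)^{-1}\in\W$.

Let $\gamma_0\ge0$ be the least number such that $|Ad|^2-|Td|^2\le\gamma_0^2|d|^2$ for all $\theta$, all $|z|=1$ and all $d\in\ker C(z)$. This level is forced by disturbances that leave no trace in the observations. For $\gamma>\gamma_0$, define the \emph{regret form} $\Pi_\theta$ at each frequency by
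\begin{equation}\label{eq:Pi}
\xi^*\Pi_\theta\,\xi=\max\big\{|Z\xi+Ad|^2-|Td|^2-\gamma^2|d|^2:\ Cd=R\xi\big\}.
\end{equation}
The objective is strictly concave on the constraint set, and $C$ has full row rank. The optimality conditions are therefore an invertible linear system with coefficients in $\W$. Hence the maximizer is $d=U_\theta\xi$, and both $U_\theta$ and $\Pi_\theta$ are continuous maps from $\Theta$ to $\W$.

Any \emph{reference model} $f\in\Theta$ provides Youla coordinates $\zeta=(\nu,r)$ for the data. Here $r=R_f\xi$ and $\nu=u+K_C\hat x$, using the observer and gain of $f$. Conversely,
\begin{equation}\label{eq:youla}
\hat x_{t+1}=(F-BK_C)\hat x_t+B\nu_t+K_Pr_t,\qquad u_t=\nu_t-K_C\hat x_t,\qquad y_t=r_t+H\hat x_t .
\end{equation}
Thus $\xi=Y_f\zeta$, where $Y_f$ and $Y_f^{-1}$ are causal and stable. For a \emph{prior} $\lambda$, that is, a Borel probability measure on $\Theta$, put
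\begin{equation}\label{eq:Gamma}
\Gamma^{f,\lambda}=Y_f^*\Big(\int\Pi_\theta\,d\lambda(\theta)\Big)Y_f
=\begin{pmatrix}\Gamma_{\nu\nu}&\Gamma_{\nu r}\\\Gamma_{r\nu}&\Gamma_{rr}\end{pmatrix}.
\end{equation}

\subsection{The Nehari problem}
We use the following form of Nehari's theorem.
\begin{theorem}[Nehari \cite{Neh}; see \cite{Pel} for matrices]\label{th:nehari}
For $A\in\W$, the infimum of $\|A-K\|$ over causal $K$ with finite impulse response (FIR) equals the Hankel norm $\|P_-AP_+\|$.
\end{theorem}
For rational $A$, the norm and an optimal rational approximant are obtained from Lyapunov equations; see \cite[Thm.~1]{SH}.

\section{Main results}\label{sec:main}
\begin{theorem}[The optimal regret]\label{th:main}
Call $\gamma>\gamma_0$ feasible if, for every $f\in\Theta$ and every prior $\lambda$, the form $\Gamma=\Gamma^{f,\lambda}$ satisfies at least one of the following conditions.
\begin{itemize}
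\item[(P)] Probing: $\Gamma_{\nu\nu}(z)$ has a negative eigenvalue at some $|z|=1$.
\item[(E)] Exploitation: some causal FIR $K$ satisfies $\begin{pmatrix}K\\I\end{pmatrix}^{\!*}\Gamma\begin{pmatrix}K\\I\end{pmatrix}\prec0$.
\end{itemize}
Every feasible level is attainable, and
\[
\gs=\inf\{\gamma>\gamma_0:\ \gamma\text{ is feasible}\}<\infty .
\]
\end{theorem}

The pair $(f,\lambda)$ describes an adversary. It makes the plant respond to inputs as model $f$ would, and the prior weighs the models that could be producing this response. Under (P), imitating $f$ takes so much disturbance energy that some input lowers the averaged regret form. If there is no such input, the policy can do no better against this adversary than a linear one. The policy constructed in Section~\ref{sec:proof} switches among finitely many linear controllers and sinusoidal probes.

When $\Gamma_{\nu\nu}\succ0$, condition (E) is a Nehari problem. For a given pair $(f,\lambda)$, Lemma~\ref{lem:strict} below shows that either (P) holds or $\Gamma_{\nu\nu}\succ0$, except possibly at one value of $\gamma$.

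\begin{lemma}[Reduction to the Nehari problem]\label{lem:nehari}
Let $\Gamma\in\W$ be Hermitian with $\Gamma_{\nu\nu}\succ0$. Let $\nabla^*\nabla=\Gamma_{\nu\nu}$ be a canonical factorization, and put
\[
\bar K=-\Gamma_{\nu\nu}^{-1}\Gamma_{\nu r},\qquad N=\bar K^*\Gamma_{\nu\nu}\bar K-\Gamma_{rr}.
\]
For $r\in\ell_2^+$,
\begin{equation}\label{eq:V}
V_\Gamma(r):=\min_{\nu\in\ell_2^+}\Gamma[(\nu,r)]=\|P_-\nabla\bar Kr\|^2-N[r].
\end{equation}
Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] Condition (E) holds.
\item[(b)] For some $\varepsilon>0$, $V_\Gamma(r)\le-\varepsilon\|r\|^2$ for all $r\in\ell_2^+$.
\item[(c)] $N\succ0$ and $\|P_-\nabla\bar K\Delta P_+\|<1$, where $\Delta\Delta^*=N^{-1}$ is canonical.
\end{itemize}
\end{lemma}

\begin{remark}
The models may share $(F,G,B,H,D)$ and differ only in the error and the benchmark. Problem~\ref{pro:main} then imposes several $\mathcal H_\infty$ or regret specifications on a known plant. With common gains, $d=0$ is admissible in \eqref{eq:Pi} whenever $r=0$, so (P) never holds. This multi-objective problem is thus decided by testing (E) for each convex combination of the regret forms.
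\end{remark}

\subsection{Regret-optimal filtering}
In \emph{filtering}, $B_\theta=0$, $J_\theta=-I$ and $F_\theta$ is stable. We take $K_P=0$ and $K_C=0$. Then $Y_f=I$, and the reference model disappears. With zero initial state, the observation is $y=C_\theta d$, the signal is $s=A_\theta d$, and $u$ is its estimate. The clairvoyant least-squares estimator and its error spectrum are
\[
K_\theta=A_\theta C_\theta^\dagger,\qquad S_\theta=A_\theta(I-C_\theta^\dagger C_\theta)A_\theta^* .
\]
We consider the regret criterion, $T_\theta=A_\theta-K_\theta C_\theta$, and the $\mathcal H_\infty$ criterion. In \eqref{eq:Pi}, write $d=C_\theta^\dagger y+d'$ with $d'\in\ker C_\theta$, and maximize over $d'$. The result is
\begin{equation}\label{eq:Pifilter}
\xi^*\Pi_\theta\,\xi=(u-K_\theta y)^*W_\theta(u-K_\theta y)-\gamma^2y^*(C_\theta C_\theta^*)^{-1}y .
\end{equation}
For regret, $W_\theta=I+\gamma^{-2}S_\theta$ and $\gamma_0=0$. For $\mathcal H_\infty$, $W_\theta=(I-\gamma^{-2}S_\theta)^{-1}$ and $\gamma_0^2=\max_\theta\|S_\theta\|$.

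In both cases $W_\theta\succeq I$, so (P) never holds. The data of Lemma~\ref{lem:nehari} are
\begin{align*}
\nabla^*\nabla&=\int W_\theta\,d\lambda,\qquad\quad
\bar K=\Big(\int W_\theta\,d\lambda\Big)^{-1}\int W_\theta K_\theta\,d\lambda,\\
N&=\gamma^2\int(C_\theta C_\theta^*)^{-1}d\lambda-\int(K_\theta-\bar K)^*W_\theta(K_\theta-\bar K)\,d\lambda .
\end{align*}
One therefore approximates a weighted mean of the clairvoyant estimators, and their disagreement is deducted from the tolerance. For a point mass the last term vanishes, and one recovers the test in \cite[Thm.~2]{SH}.

The optimal level also has a formula that involves no search over $\gamma$.

\begin{theorem}[Optimal regret in filtering]\label{th:formula}
For either criterion,
\begin{equation}\label{eq:formula}
\gs^2=\sup\ \frac{\sum_i\lambda_i\big(\|s_i\|^2-\|T_{\theta_i}d_i\|^2\big)-\big\|P_+\sum_i\lambda_is_i\big\|^2}{\sum_i\lambda_i\|d_i\|^2},\qquad s_i=A_{\theta_i}d_i .
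\end{equation}
The supremum is over finite probability vectors $(\lambda_i)$, models $\theta_i\in\Theta$ (repetitions allowed), and disturbances $d_i\in\ell_2$ that all produce the same observation $y=C_{\theta_i}d_i\in\ell_2^+$, with nonzero denominator.
\end{theorem}

The numerator is the Bayes regret of an estimator that outputs zero before time $0$ and is then shown the whole record $y$. So a single surprise, with several possible explanations, is the only obstruction to causal estimation with an unknown model.

\begin{corollary}[Two models suffice]\label{cor:two}
In $\mathcal H_\infty$ filtering,
\[
\sup_{\theta,\theta'}\gs(\{\theta,\theta'\})^2\ \le\ \gs(\Theta)^2\ \le\ 2\sup_{\theta,\theta'}\gs(\{\theta,\theta'\})^2,
\]
and the constant $2$ cannot be lowered.
\end{corollary}

\subsection{An explicit filter}
We make no attempt to optimize $\beta$ in Theorem~\ref{th:main}, and the proof may give a very large value. In filtering, the total cost of learning can be kept small.

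Let $\Theta$ have $M$ elements and let $\gamma>\gs$. For each prior $\lambda$, let $K^\lambda$ solve (E). Fix an integer $n\ge1$, put $p=2+2\ln M$, and define the windows
\[
\chi_k(t)=\cos\frac{\pi(t-kn)}{2n}\ \text{ for }|t-kn|<n,\qquad\chi_k(t)=0\ \text{ otherwise}.
\]
For $k=0,1,\dots$, compute
\begin{align}\label{eq:filter}
Q^k&=\sum_{0\le l<k,\ l\equiv k\ (\mathrm{mod}\ 2)}g^l,&
\lambda^k_\theta&\propto\max(Q^k_\theta,0)^{p-1},\nonumber\\
y^k&=\chi_ky,\qquad u^k=K^{\lambda^k}y^k,&
g^k_\theta&=\Pi_\theta[(u^k,y^k)],
\end{align}
with $\lambda^k$ uniform if all the weights vanish. The estimate is $u=\sum_k\chi_ku^k$. It is causal, because window $k-2$ ends before window $k$ begins. The filter solves one rational Nehari problem every $n$ steps.

\begin{theorem}[Cost of learning]\label{th:filter}
For $x_0=0$, every $\theta$ and every $d\in\ell_2^+$, the filter \eqref{eq:filter} satisfies
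\[
\|s-u\|^2-\|T_\theta d\|^2\le\gamma^2\|d\|^2+c\Big(\frac{\|d\|^2}{n}+\sqrt{n\ln(2M)}\,\|d\|\,\|d\|_\infty\Big).
\]
The constant $c$ depends only on $\gamma$ and on a bound for the $\W$-norms of $C_\theta$, $(C_\theta C_\theta^*)^{-1}$, $K_\theta$ and the canonical factors of $W_\theta$.
\end{theorem}

For a disturbance of unit peak and duration $\tau\ge\ln(2M)$, a suitable $n$ makes the last term $O(\tau^{2/3}\ln^{1/3}(2M))$.

\section{Examples}\label{sec:ex}
\subsection{An oscillator of unknown frequency}
Fix $0<\mu<1$. For $\theta\in[0,\pi]$, consider the prediction problem
\[
a_\theta s=w,\qquad y=z^{-1}s+v,\qquad a_\theta(z)=1-2\mu\cos\theta\,z^{-1}+\mu^2z^{-2},\qquad d=(w,v).
\]
A stable time-invariant linear filter $K$ has error $(1-z^{-1}K)a_\theta^{-1}w-Kv$. The factor $1-z^{-1}K$ has constant term $1$, so its modulus is at least $1$ at some frequency $\omega\in[0,\pi]$. For $\theta=\omega$ we have $|a_\theta(e^{j\omega})|\le2(1-\mu)$. Since $\|T_\theta\|\le1$, every such filter has regret at least
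\[
\frac1{4(1-\mu)^2}-1 .
\]

Now take any list in \eqref{eq:formula}, numbered so that $d_1$ has the least energy. The numerator is the minimum over $u\in\ell_2^+$ of $\sum_i\lambda_i(\|s_i-u\|^2-\|T_{\theta_i}d_i\|^2)$. The choice $u=z(1-a_{\theta_1})y$ gives
\[
s_i-u=w_1+za_{\theta_1}v_1-zv_i,\qquad\|s_i-u\|\le(\sqrt{17}+1)\|d_i\|,
\]
because $\|a_{\theta_1}\|\le4$. Hence $\gs^2<27$ for every $\mu$. The ratio of the best time-invariant linear regret to the optimal regret tends to infinity as $\mu\to1$.

\subsection{Estimation with a costly probe}
Let $\theta=\pm1$ and $b>0$. With superscripts denoting components, consider
\[
y_t=\big(d^{(1)}_t,\ \theta b\,u^{(2)}_{t-1}+d^{(2)}_t\big),\qquad
e_t=\big(\theta d_t^{(1)}-u_t^{(1)},\ u_t^{(2)}\big).
\]
The input $u^{(1)}$ is an estimate, and $u^{(2)}$ is a probe that reveals the sign through noise. A policy that knows $\theta$ has zero error, so $T_\theta=0$ and $\gamma_0=0$.

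By symmetry, take $f=1$. Use zero gains, and let $\lambda$ be the mass of $\theta=-1$. The form \eqref{eq:Gamma} is
\begin{multline*}
(1-\lambda)|r^{(1)}-\nu^{(1)}|^2+\lambda|r^{(1)}+\nu^{(1)}|^2+|\nu^{(2)}|^2\\
-\gamma^2\big(|r^{(1)}|^2+(1-\lambda)|r^{(2)}|^2+\lambda|r^{(2)}+2bz^{-1}\nu^{(2)}|^2\big).
\end{multline*}
Condition (P) reads $4\lambda b^2\gamma^2>1$. When it fails, (E) holds exactly if $4\lambda(1-\lambda)<\gamma^2$. For sufficiency take $\nu=((1-2\lambda)r^{(1)},0)$, and for necessity take $r^{(2)}=0$. Therefore
\[
\gs^2=\max_{0<\lambda\le1}\ \min\Big\{4\lambda(1-\lambda),\ \frac1{4\lambda b^2}\Big\}.
\]
Without the probe, the value is $1$. Probing helps precisely when $b^2>1/2$; for example, $\gs^2=3/4$ at $b^2=4/3$. The value is positive for every $b$, although the two plants are distinguishable and each alone has zero regret.

\section{Proof of the main result (Theorem~\ref{th:main})}\label{sec:proof}
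\subsection{Technical lemmas}
The next two lemmas and Lemma~\ref{lem:nehari} are proved in the appendix. The first says that the regret form, which is computed from the data alone, is a tight substitute for the regret.

\begin{lemma}[The regret form is tight]\label{lem:tight}
Let $\gamma>\gamma_0$. For every $\theta$ and every finite interval $\I\subset[0,\infty)$, the following hold.
\begin{itemize}
\item[(a)] Every trajectory of model $\theta$ with bounded $d$ and $\xi$ satisfies $\Ex_\theta(\I)\le\Pi_\theta[\xi_\I]+c(\rho+\|\xi\|_\infty)^2$.
\item[(b)] Every bounded record $\xi$ comes from a trajectory of model $\theta$ with $\rho\le c\|\xi\|_\infty$ and $\Ex_\theta(\I)\ge\Pi_\theta[\xi_\I]-c\|\xi\|_\infty^2$.
\item[(c)] Every record $\xi$ with bounded residual comes from a trajectory of model $\theta$ with $\rho\le c\|R_\theta\xi\|_\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}[Dependence on the level]\label{lem:strict}
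Write $\Pi^\gamma_\theta$ to show the level. If $\gamma'>\gamma>\gamma_0$, there are $\alpha,\delta>0$ such that
\[
\Pi^{\gamma}_\theta\succeq\alpha\,\Pi^{\gamma'}_\theta+\delta I\qquad\text{for all }\theta .
\]
Moreover, all sufficiently large levels are feasible.
\end{lemma}

\subsection{Proof of the converse}
First, no level $\gamma<\gamma_0$ is attainable. For such a level, some model has a complex sinusoidal trajectory with $u=0$, $y=0$ and $|e|^2-|Td|^2>\gamma^2|d|^2$. A policy satisfying \eqref{eq:crit} answers $y=0$ with $u=0$, as the case $\rho=0$ shows. So the real and imaginary parts of this trajectory are closed-loop trajectories. Along one of them, $\Ex_\theta(\I)$ is unbounded above.

It remains to show that if $\gamma>\gamma_0$ is attainable, then every $\gamma'>\gamma$ is feasible. Suppose instead that some pair $(f,\lambda)$ fails both (P) and (E) at $\gamma'$. Let $\Gamma$ and $\Gamma'$ be its forms at $\gamma$ and $\gamma'$.

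\emph{Step 1: a single pulse.} By Lemma~\ref{lem:strict} and the invertibility of $Y_f$, there is $\varepsilon>0$ with
\[
\Gamma-\varepsilon I\succeq\alpha\Gamma'+\varepsilon I .
\]
Hence $\Gamma-\varepsilon I$ has a positive definite $\nu\nu$ block and fails (E). By Lemma~\ref{lem:nehari}, some unit vector $r^0\in\ell_2^+$ has $V_{\Gamma-\varepsilon I}(r^0)>-\varepsilon$, and so $V_\Gamma(r^0)>0$. By continuity we may take $r^0$ finitely supported. With $\nabla,\bar K,N$ the data of $\Gamma$, formula \eqref{eq:V} gives
\[
\eta^0:=P_-\nabla\bar Kr^0,\qquad \|\eta^0\|^2-N[r^0]=V_\Gamma(r^0)>0 .
\]

\emph{Step 2: repeating the pulse.} Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, and put
\[
r=\sum_{k=1}^n\sigma_kz^{-k}r^0,\qquad\eta=\sum_{k=1}^n\sigma_kz^{-k}\eta^0 .
\]
Then $\|r\|_\infty\le\|r^0\|_1$ for every $n$. Take a policy that attains $\gamma$, and feed it the observations $y_t=H_f\hat x_t+r_t$, where $\hat x$ is the observer of $f$. The resulting record is $\xi=Y_f\zeta$ with $\zeta=(\nu,r)$, and $\nu$ is a causal function of $r$. Let $\I\subset[0,\infty)$ be a fixed interval containing the support of $r$ for all choices of signs. Completing the square gives
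\[
\Gamma[\zeta_\I]=\|\nabla\bar Kr-\nabla\nu_\I\|^2-N[r]\ \ge\ 2\langle\eta,\nabla\bar Kr-\nabla\nu_\I\rangle-\|\eta\|^2-N[r].
\]
The sequence $z^{-k}\eta^0$ is supported on $t<k$. At those times, $\nabla\nu_\I$ depends only on $\sigma_1,\dots,\sigma_{k-1}$. Thus $\mathbb E\langle\eta,\nabla\nu_\I\rangle=0$. The signs are orthonormal and $\langle\eta^0,\nabla\bar Kr^0\rangle=\|\eta^0\|^2$, so
\begin{equation}\label{eq:grow}
\mathbb E\,\Gamma[\zeta_\I]\ge n\,V_\Gamma(r^0).
\end{equation}

\emph{Step 3: the contradiction.} By Lemma~\ref{lem:tight}(c), $\xi$ is a closed-loop record of model $f$ with $\rho\le c$. So \eqref{eq:crit} gives $\|\xi\|_\infty\le c$, and then $\|\zeta\|_\infty\le c$, uniformly in $n$ and the signs.

By Lemma~\ref{lem:tight}(b), the same $\xi$ is a closed-loop record of every model $\theta$, again with $\rho\le c$. Applying \eqref{eq:crit} to that trajectory yields $\Pi_\theta[\xi_\I]\le c$. By \eqref{eq:b1}--\eqref{eq:b2}, $\Pi_\theta[Y_f\zeta_\I]\le c$. Integration against $\lambda$ gives $\Gamma[\zeta_\I]\le c$, which contradicts \eqref{eq:grow} for large $n$.\hfill$\square$

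\subsection{Proof of achievability}
Fix a feasible $\gamma$. We first treat one reference model, assuming that its residual is bounded by a known constant.

\begin{lemma}[Bounded residual]\label{lem:inner}
For each $f\in\Theta$ there are a causal map $r\mapsto\nu$ and a constant $b_f$ with the following property. If $\|r\|_\infty\le1$, then $\zeta=(\nu,r)$ satisfies
\[
\|\zeta\|_\infty\le b_f,\qquad\Pi_\theta[Y_f\zeta_\I]\le b_f\quad\text{for all }\theta\text{ and all finite intervals }\I\subset[0,\infty).
\]
\end{lemma}

\begin{proof}
Put $\Gamma^\theta=Y_f^*\Pi_\theta Y_f$, $\Gamma^\lambda=\Gamma^{f,\lambda}$ and $\kappa=\max_\theta\|\Gamma^\theta\|_\W$.

\emph{Step 1: a finite menu.} The set of all $\Gamma^\lambda$ is compact in $\W$, being a continuous image of the weakly compact set of priors. Conditions (P) and (E) are open. Hence there are $\varepsilon>0$ and a finite menu that contains, for each $\lambda$, one of the following:
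\begin{itemize}
\item a causal FIR $K$ with $\Gamma^\lambda[(Kr,r)]\le-\varepsilon\|r\|^2$ for all $r\in\ell_2$;
\item a frequency $\omega\in(0,\pi)$ and a complex unit vector $\psi$ with $\psi^*\Gamma^\lambda_{\nu\nu}(e^{j\omega})\psi\le-\varepsilon$.
\end{itemize}
The restriction to $(0,\pi)$ is possible by conjugate symmetry and continuity. Fix an amplitude $a>0$ with $\varepsilon a^2/2-\kappa(2a+1)\ge\varepsilon$.

\emph{Step 2: one block.} Let $n\ge1$ be an integer, to be chosen below. Time is divided into blocks. At the start of a block $\I$ we choose a prior $\lambda$ and play its menu item.

For a filter, put $\nu_t=(Kr_\I)_t$, and end the block as soon as $\|r_\I\|^2\ge n$. Such a block may last forever. If it ends, $\zeta_\I$ differs from $(Kr_\I,r_\I)$ by a tail of bounded $\ell_1$ norm. So \eqref{eq:b2} gives $\Gamma^\lambda[\zeta_\I]\le-\varepsilon n+c$.

For a probe, put $\nu_t=a\operatorname{Re}(\psi e^{j\omega t})$ for $n$ steps. By \eqref{eq:b1}, and since the partial sums of $e^{2j\omega t}$ are bounded, $\Gamma^\lambda_{\nu\nu}[\nu_\I]\le-\varepsilon a^2n/2+c$. The terms containing $r$ add at most $\kappa(2a+1)n$.

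In both cases there is $c_1$, independent of $n$ and $\lambda$, such that
\begin{equation}\label{eq:block}
|\zeta_t|^2\le c_1,\qquad\|\zeta_\I\|^2\le c_1n,\qquad\Gamma^\lambda[\zeta_\I]\le-\varepsilon n+c_1 .
\end{equation}
The last bound is asserted only for blocks that end. Now fix $n$ with $\varepsilon n/4\ge(1+\kappa)c_1$.

\emph{Step 3: choosing the priors.} Take $\theta_1,\dots,\theta_M$ such that each $\Gamma^\theta$ is within $\varepsilon/(4c_1)$ of some $\Gamma^{\theta_i}$ in $\W$. When the $k$th block $\I_k$ ends, compute
\[
g^k_i=\Gamma^{\theta_i}[\zeta_{\I_k}]+\frac{\varepsilon n}2,\qquad Q^k_i=\max(Q_i^{k-1}+g_i^k,0),\qquad Q^0=0 .
\]
In block $k$, use the prior on $\theta_1,\dots,\theta_M$ that is proportional to $Q^{k-1}$, or the uniform prior if $Q^{k-1}=0$. By \eqref{eq:block},
\[
\langle Q^{k-1},g^k\rangle\le-\frac{\varepsilon n}4\sum_iQ_i^{k-1},\qquad|g^k|\le b:=\sqrt M(\kappa c_1+\varepsilon)n .
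\]
Consequently
\[
|Q^k|^2\le|Q^{k-1}|^2-\frac{\varepsilon n}2|Q^{k-1}|+b^2 .
\]
So $|Q^k|$ can exceed $|Q^{k-1}|$ only if $|Q^{k-1}|<2b^2/(\varepsilon n)$, and then by at most $b$. Thus $|Q^k|\le\bar Q:=b+2b^2/(\varepsilon n)$ for all $k$. Since $g_i^k\le Q_i^k-Q_i^{k-1}$, the sum of $g_i^k$ over any run of consecutive blocks is at most $\bar Q$.

\emph{Step 4: an arbitrary interval.} Given $\theta$, choose $\theta_i$ close to it as in Step 3. For every completed block,
\[
\Gamma^\theta[\zeta_{\I_k}]+\kappa c_1\le g_i^k .
\]
Cut $\I$ at the block boundaries. By \eqref{eq:b3}, each cut costs at most $\kappa c_1$. The number of cuts exceeds the number of full blocks by at most one. There are at most two partial blocks, and each contributes at most $\kappa c_1n$. Hence
\[
\Gamma^\theta[\zeta_\I]\le\bar Q+\kappa c_1(2n+1).\qedhere
\]
\end{proof}

We now remove the assumption on the residual. A \emph{phase} with reference $f$ and threshold $h>0$ starts at a time when all earlier values of $|\xi_t|$, and the current residual of $f$, are at most $h$. It applies Lemma~\ref{lem:inner} afresh to $r/h$, multiplies the output by $h$ to obtain $\nu$, and plays $u=\nu-K_C\hat x$. It stops, before acting, at the first time with $|r_t|>h$.

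The observer state is a stable function of past data, so it is at most $ch$ when the phase starts. By \eqref{eq:youla}, during the phase $\xi$ equals the response of $Y_f$ to this phase's $\zeta$, plus a transient of $\ell_1$ norm at most $ch$. Lemma~\ref{lem:inner} and \eqref{eq:b1}--\eqref{eq:b2} therefore give a constant $c_f\ge1$ such that
\begin{equation}\label{eq:phase}
|\xi_t|\le c_fh\ \text{ until the phase stops},\qquad
\Pi_\theta[\xi_\I]\le c_fh^2\ \text{ for all $\theta$ and all $\I$ within the phase}.
\end{equation}

The sets
\[
\mathcal O_f=\{\theta:\ c_f\|R_\theta-R_f\|_\W<1/2\}
\]
form an open cover of $\Theta$. Take a finite subcover, with centers $f_1,\dots,f_m$, and run the observers of these models from time $0$.

The policy plays $u=0$ until the first nonzero observation, at time $t_1$. If there is none, then $\xi=0$ and Lemma~\ref{lem:tight}(a) gives \eqref{eq:crit}. From $t_1$ on, the policy runs phases $k=1,2,\dots$, cycling through the references $f_1,\dots,f_m$. If phase $k$ starts at time $t_k$ with reference $f$, its threshold is
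\[
h_k=\max\Big\{2h_{k-1},\ \sup_{t<t_k}|\xi_t|,\ |(R_f\xi)_{t_k}|\Big\},\qquad h_0=0 .
\]

Let $\theta$ be the true model. By \eqref{eq:obs}, $\|R_\theta\xi\|_\infty\le c_0\rho$ for a uniform constant $c_0$. For every $f$ the difference $R_f-R_\theta$ is strictly causal, so
\begin{equation}\label{eq:res}
|(R_f\xi)_t|\le c_0\rho+\|R_f-R_\theta\|_\W\,\sup_{t'<t}|\xi_{t'}| .
\end{equation}
Together with \eqref{eq:phase}, this gives
\[
0<h_1\le c_0\rho,\qquad2h_k\le h_{k+1}\le c(h_k+\rho).
\]
Suppose that $h_k\ge2c_0\rho$ and that the reference $f$ of phase $k$ has $\theta\in\mathcal O_f$. Then \eqref{eq:res} bounds the residual by $c_0\rho+h_k/2\le h_k$, and the phase never stops. So at most $m$ phases have $h_k\ge2c_0\rho$. It follows that there are finitely many phases, and
\[
\max_kh_k\le c\rho,\qquad\sum_kh_k^2\le c\rho^2 .
\]
By \eqref{eq:phase}, $\|\xi\|_\infty\le c\rho$.

Finally, split any interval $\I$ at the times $t_k$, starting with the latest. By \eqref{eq:b3} and \eqref{eq:phase}, the cut at $t_k$ and the piece in phase $k$ each contribute at most $ch_k^2$. Thus $\Pi_\theta[\xi_\I]\le c\rho^2$, and Lemma~\ref{lem:tight}(a) gives $\Ex_\theta(\I)\le c\rho^2$. So $\gamma$ is attainable. Together with the converse and the last statement of Lemma~\ref{lem:strict}, this proves Theorem~\ref{th:main}.\hfill$\square$

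\section{Proofs for the filtering setting}\label{sec:prooffilter}
The form $\Pi_\theta$ is nonincreasing in $\gamma$, and (P) never holds in filtering. By Theorem~\ref{th:main}, (E) therefore holds for every prior whenever $\gamma>\gs$.

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Let $\bar\gamma^2$ be the supremum in \eqref{eq:formula}. The numerator equals
\begin{equation}\label{eq:num}
\min_{u\in\ell_2^+}\sum_i\lambda_i\big(\|s_i-u\|^2-\|T_{\theta_i}d_i\|^2\big),
\end{equation}
with minimizer $u=P_+\sum_i\lambda_is_i$. A single disturbance $d=C_\theta^\dagger y$ has $T_\theta d=0$, so the supremum is nonnegative.

Let $\gamma>\gs$. Given a list, let $K$ solve (E) for $\lambda=\sum_i\lambda_i\delta_{\theta_i}$, and put $u=Ky\in\ell_2^+$. By \eqref{eq:Pi},
\[
\sum_i\lambda_i\big(\|s_i-u\|^2-\|T_{\theta_i}d_i\|^2-\gamma^2\|d_i\|^2\big)\le\sum_i\lambda_i\Pi_{\theta_i}[(u,y)]\le0 .
\]
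Hence $\bar\gamma\le\gs$.

Conversely, let $\gamma>\bar\gamma$. The lists $(\theta,d),(\theta,-d)$ with $C_\theta d=0$ and equal weights show that $\gamma_0\le\bar\gamma$. Take a finitely supported prior and $y\in\ell_2^+$, and put $\Gamma=\sum_i\lambda_i\Pi_{\theta_i}$. Let $u$ attain $V_\Gamma(y)$, and let $d_i=U_{\theta_i}(u,y)$ be the maximizers in \eqref{eq:Pi}.

The constraint $C_{\theta_i}d=y$ does not involve $u$, so the gradient of $\Pi_{\theta_i}[(u,y)]$ in $u$ is $2(u-s_i)$. Optimality of $u$ gives $u=P_+\sum_i\lambda_is_i$, which is also the minimizer in \eqref{eq:num}. Therefore
\[
V_\Gamma(y)\le-(\gamma^2-\bar\gamma^2)\sum_i\lambda_i\|d_i\|^2\le-\frac{\gamma^2-\bar\gamma^2}{\max_\theta\|C_\theta\|^2}\,\|y\|^2 .
\]
The form of a general prior is a norm limit of such forms, and the minimizers satisfy $\|u\|\le c\|y\|$ because $W_\theta\succeq I$. So the bound holds for every prior. By Lemma~\ref{lem:nehari}, $\gamma$ is feasible, and hence $\gs\le\gamma$.
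\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The first inequality is immediate. Let $\gamma_2^2$ be the supremum over pairs. For $T_\theta=0$, the numerator in \eqref{eq:formula} equals
\[
\sum_i\lambda_i\|P_-s_i\|^2+\frac12\sum_{i,l}\lambda_i\lambda_l\|P_+(s_i-s_l)\|^2 .
\]
Theorem~\ref{th:formula}, applied to entries $i$ and $l$ with equal weights, gives
\[
\tfrac12\big(\|P_-s_i\|^2+\|P_-s_l\|^2\big)+\tfrac14\|P_+(s_i-s_l)\|^2\le\tfrac12\gamma_2^2\big(\|d_i\|^2+\|d_l\|^2\big).
\]
Multiplying by $2\lambda_i\lambda_l$ and summing proves the second inequality.

For sharpness, let $y=d$ be scalar and $s=\theta d$, where $\theta$ ranges over the standard basis of $\mathbb R^M$. Then \eqref{eq:formula} gives $\gs^2=\max_\lambda(1-|\lambda|^2)=1-1/M$, while $\gamma_2^2=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:filter}]
By (E), \eqref{eq:Pifilter} and $W_\theta\succeq I$, we have $\|K^\lambda\|\le c$ for every $\lambda$. Thus $|g^k_\theta|\le c\|y^k\|^2$. Also, (E) gives $\sum_\theta\lambda^k_\theta g^k_\theta\le0$.

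\emph{Step 1: the scores.} We use the polynomial potential of \cite[Ch.~2]{CL}. Let $|\cdot|_p$ be the $p$-norm on $\mathbb R^M$, and let $Q_+$ be the positive part of $Q$. For $p\ge2$, the function $|\cdot|_p^2$ exceeds its linearization at any point by at most $(p-1)$ times the squared $p$-norm of the increment. Its gradient at $Q_+^k$ is a nonnegative multiple of $\lambda^k$. Hence
\[
|Q^{k+2}_+|_p^2\le|Q_+^k+g^k|_p^2\le|Q^k_+|_p^2+(p-1)|g^k|_p^2 .
\]
We have $M^{2/p}<3$, $\|y^k\|^2\le2n\|y\|_\infty^2$ and $\sum_k\|y^k\|^2=\|y\|^2$. Summing over even and odd $k$ separately gives
\begin{equation}\label{eq:scores}
\sum_kg_\theta^k\le c\sqrt{n\ln(2M)}\,\|y\|\,\|y\|_\infty\qquad\text{for every }\theta .
\end{equation}

\emph{Step 2: joining the windows.} This is the localization argument used for Schr\"odinger operators \cite{CFKS}. The vector $(\chi_k(t))_{k\in\mathbb Z}$ moves on the unit sphere with speed $\pi/(2n)$. So $X:a\mapsto(\chi_ka)_k$ is an isometry, and $\|Xz^{-l}-z^{-l}X\|\le\pi|l|/(2n)$. For $A\in\W$ acting componentwise, it follows that
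\[
\|XA-AX\|\le\frac\pi{2n}\|A\|_\W,\qquad\|AX^*-X^*A\|\le\frac\pi{2n}\|A\|_\W .
\]
Let $W_\theta=\nabla_\theta^*\nabla_\theta$. Since $u=X^*(u^k)_k$, $y=X^*(y^k)_k$ and $\|X^*\|=1$, we obtain
\begin{align*}
\|\nabla_\theta(u-K_\theta y)\|&\le\Big(\sum_k\|\nabla_\theta(u^k-K_\theta y^k)\|^2\Big)^{1/2}+\frac cn\|y\|,\\
(C_\theta C_\theta^*)^{-1}[y]&\ge\sum_k(C_\theta C_\theta^*)^{-1}[y^k]-\frac cn\|y\|^2 .
\end{align*}
By \eqref{eq:Pi} and \eqref{eq:Pifilter},
\[
\|s-u\|^2-\|T_\theta d\|^2-\gamma^2\|d\|^2\le\Pi_\theta[(u,y)]\le\sum_kg_\theta^k+\frac cn\|y\|^2 .
\]
The theorem follows from \eqref{eq:scores}, $\|y\|\le c\|d\|$ and $\|y\|_\infty\le c\|d\|_\infty$.
\end{proof}

\section{Conclusions}
We determined the optimal regret and $\mathcal H_\infty$ levels, over all causal policies and with a bounded transient, for compact families of linear models. Each prior on the family leads to a choice between a probe and a Nehari problem, and the hardest reference model and prior set the level. In filtering, only the Nehari problem remains. Three questions are left open: the optimal level without a transient, the smallest transient at a given level, and filtering with uncertain unstable dynamics, which our stabilizability assumption excludes.

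\appendices
\section{Technical Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:nehari}]
Completing the square gives
\[
\Gamma[(\nu,r)]=\|\nabla(\nu-\bar Kr)\|^2-N[r].
\]
Since $\nabla$ maps $\ell_2^+$ onto itself, \eqref{eq:V} follows. Taking $\nu=Kr$ shows that (a) implies (b).

Assume (b). Then $N[r]\ge\varepsilon\|r\|^2$ on $\ell_2^+$, and by shift invariance and density on all of $\ell_2$. So $N\succ0$. Substituting $r=\Delta a$ with $a\in\ell_2^+$ gives
\[
\|P_-\nabla\bar K\Delta a\|^2\le\|a\|^2-\varepsilon\|\Delta a\|^2 .
\]
As $\Delta^{-1}$ is bounded, this proves (c).

Assume (c). Theorem~\ref{th:nehari} gives a causal FIR $K'$ with $\|K'-\nabla\bar K\Delta\|<1$. Then $K=\nabla^{-1}K'\Delta^{-1}\in\W$ is causal and satisfies the strict inequality in (E). So does a sufficiently long truncation of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Put $\Psi(\xi,d)=\|Z\xi+Ad\|^2-\|Td\|^2-\gamma^2\|d\|^2$ and $\rho'=\rho+\|\xi\|_\infty$. Along a trajectory, \eqref{eq:obs} and \eqref{eq:b1} show that each of
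\[
R\xi_\I-Cd_\I,\qquad e_\I-Z\xi_\I-Ad_\I,\qquad(Td)_\I-Td_\I
\]
has $\ell_1$ norm at most $c\rho'$. By \eqref{eq:b2},
\begin{equation}\label{eq:approx}
|\Ex_\theta(\I)-\Psi(\xi_\I,d_\I)|\le c\rho'^2 .
\end{equation}
The sequence $d'=d_\I+C^\dagger(R\xi_\I-Cd_\I)$ satisfies $Cd'=R\xi_\I$ and $\|d'-d_\I\|_1\le c\rho'$. Therefore
\[
\Psi(\xi_\I,d_\I)\le\Psi(\xi_\I,d')+c\rho'^2\le\Pi_\theta[\xi_\I]+c\rho'^2,
\]
which proves (a).

For (b) and (c), let $\bar d$ be any bounded two-sided sequence with $C\bar d=R\xi$. Let $\tilde x$ be the bounded two-sided solution of
\[
\tilde x_{t+1}=F_P\tilde x_t+(G-K_PD)\bar d_t,
\]
and let $\hat x$ be the observer state driven by $\xi$. Put $x=\hat x+\tilde x$. The identity $C\bar d=R\xi$ says that $y_t=Hx_t+D\bar d_t$ for $t\ge0$. Adding the two state equations then gives $x_{t+1}=Fx_t+G\bar d_t+Bu_t$. So $\xi$ comes from the trajectory with $x_0=\tilde x_0$ and $d=P_+\bar d$, for which $\rho\le c\|\bar d\|_\infty$.

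The choice $\bar d=C^\dagger R\xi$ proves (c). For (b), take $\bar d=U_\theta\xi$. Then $\|d_\I-U_\theta\xi_\I\|_1\le c\|\xi\|_\infty$ by \eqref{eq:b1}, and $\Psi(\xi_\I,U_\theta\xi_\I)=\Pi_\theta[\xi_\I]$. The claim follows from \eqref{eq:b2} and \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
We work at a fixed frequency. All constants are uniform, by compactness. Every $d$ admissible in \eqref{eq:Pi} has $|d|\ge c|R\xi|$, so
\begin{equation}\label{eq:mono}
\Pi^{\gamma}\succeq\Pi^{\gamma'}+c(\gamma'^2-\gamma^2)R^*R,
\end{equation}
with $c$ independent of the two levels. The choice $d=C^\dagger R\xi$ gives
\[
\xi^*\Pi^\gamma\xi\ge\tfrac12|Z\xi|^2-c|R\xi|^2 .
\]
If $R\xi=0$ and $Z\xi=0$, the observer state satisfies $(F-zI)\hat x+Bu=0$, $L\hat x+Ju=0$ and $y=H\hat x$. By \eqref{eq:rank}, $\xi=0$. Hence $|Z\xi|^2+|R\xi|^2\ge c|\xi|^2$, and so
\[
R^*R\succeq cI-c'\Pi^\gamma .
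\]
Substituting this in \eqref{eq:mono} and collecting the terms in $\Pi^\gamma$ proves the first statement.

For the second, \eqref{eq:mono} with a fixed lower level gives $\Pi_\theta^\gamma\preceq cI-c'\gamma^2R_\theta^*R_\theta$ for large $\gamma$. From here on, the constants do not depend on $\gamma$. Write $Y_f=(Y_\nu\ \ Y_r)$. Since $R_\theta Y_\theta=(0\ \ I)$, the matrix $R_\theta Y_f$ has full row rank, and its singular values are uniformly bounded below.

Suppose that (P) fails for $(f,\lambda)$. Then $\int|R_\theta Y_\nu|^2d\lambda\le c/\gamma^2$ at every frequency. By Markov's inequality, at each frequency $|R_\theta Y_\nu|\le c/\gamma$ on a set of $\lambda$-measure at least $1/2$. For large $\gamma$, the square matrix $R_\theta Y_r$ thus has singular values bounded below on that set. It follows that $\Gamma_{rr}\preceq(c-c'\gamma^2)I\prec0$, and (E) holds with $K=0$.
\end{proof}

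\end{document}
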